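\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uc}{\mathbb{S}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\tF}{\widetilde F}

\begin{document}
\title{Parameter Laminations of Special Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F20; Secondary 37F10, 37F46}
\keywords{Complex dynamics; laminations; connectedness locus; special curves}

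\begin{abstract}
Blokh, Oversteegen, Selinger, Timorin and Vejandla proved that the parameter
lamination $C_sCL$ of symmetric cubic polynomials is a q-lamination and
yields a monotone model of their connectedness locus. These polynomials form
a \emph{special curve}, that is, an algebraic curve with infinitely many
postcritically finite parameters. We extend both results to all special
curves, with no restriction on the degree, the genus, or the number of escape
regions. We also show that the conclusion can fail for a curve that is not
special.
\end{abstract}

\maketitle

\section{Introduction}

The topology of the Mandelbrot set is usually described by means of
Thurston's quadratic minor lamination \cite{thu85}. It is a
\emph{q-lamination}: it comes from a closed equivalence relation on the circle
$\uc$ whose classes are finite and have disjoint convex hulls. The quotient of
the circle is a monotone image of the boundary of the Mandelbrot set. In
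degree $d>2$, one looks for such models in one-dimensional families.

Unicritical polynomials are treated in \cite{sch04,bbs21}. The main theorem of
\cite{bostv1} states that the comajors of symmetric cubic laminations form a
q-lamination $C_sCL$. An algorithm for $C_sCL$ is given in \cite{bostv2}, and
by \cite{bostv3} the space $\uc/C_sCL$ is a monotone model for the boundary of
the connectedness locus of the family $z^3-3c^2z$. Roesch \cite{roe07}
described the families with a fixed critical point of maximal order. In all
these cases the parameter space is a plane. On the other hand, Milnor's curves
$\mathcal S_p$, formed by cubics with a critical point of period $p$, in
general have high genus and many escape regions \cite{bkm10}. Their rational
parameter rays are studied in \cite{bm25}.

Each of these families is a \emph{special curve}: an irreducible algebraic
curve of polynomials containing infinitely many postcritically finite (PCF)
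maps. By Favre and Gauthier \cite{fg22}, special curves are the curves defined
by critical orbit relations, where symmetries and passing to iterates are
allowed. In this paper we treat all of them.

The complement of the connectedness locus $\M$ of a special curve consists of
finitely many punctured disks, so the parameter angles form a finite union
$\Sigma$ of circles. Following \cite{kiw04,bco11}, write $\theta\sim\theta'$
if the impressions of $\theta$ and $\theta'$ are joined by a finite chain of
intersecting impressions. For symmetric cubics this is the equivalence
relation of $C_sCL$ (Remark \ref{r:cubic}). Our main result, Theorem
\ref{t:main}, says the following.

\smallskip
\emph{For every special curve, the relation $\sim$ is closed, its classes are
finite and unlinked, and $\Sigma/\!\sim$ is a monotone model of $\partial\M$.
Away from indifferent cycles, the parameter angles of one class give
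postcritical angles in one class of an invariant q-lamination.}
\smallskip

The proof in \cite{bostv1} rests on comparing the lengths of leaves (the Short
Strip Lemma) and on the ordering of comajors on a single circle. We have
neither tool. Critical points may escape at different rates, rays from
different escape regions may land together, and two rays landing together need
not bound a wake. Instead, we transfer separations from the dynamical plane to
the curve, as Schleicher \cite{sch04} did for Multibrot sets. We use Kiwi's
fibers \cite{kiw04} at parameters without indifferent cycles, and Yoccoz's
argument with limbs \cite{hub93} at irrationally indifferent parameters. The
main new step is the parabolic case (Lemma \ref{l:par}). It needs neither
transversality nor parabolic implosion, and it allows any number of petals.

The word ``special'' cannot be dropped (Theorem \ref{t:cremer}). We do not
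prove that the model is homeomorphic to $\partial\M$; for $d=2$ this is the
conjecture that the Mandelbrot set is locally connected.

\section{Laminations and rays: classical definitions}

\subsection{Laminational equivalence relations}

Let $\uc=\R/\Z$ and $\si_d(t)=dt$. We need the usual notion of a laminational
equivalence relation with the disk replaced by a surface.

\begin{definition}\label{d:lam}
Let $\mathcal N$ be a compact surface with boundary. An equivalence relation
on $\partial\mathcal N$ is \emph{laminational} if

\noindent (E1) it has a closed graph;

\noindent (E2) its classes are \emph{unlinked}: they are the intersections of
$\partial\mathcal N$ with pairwise disjoint continua in $\mathcal N$;

\noindent (E3) its classes are finite.
\end{definition}

If $\mathcal N$ is the closed disk, then (E2) means that the classes have
disjoint convex hulls. The edges of these hulls then form a
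\emph{q-lamination}.

\subsection{Dynamical rays}

See \cite{mil06} for background. For a monic polynomial $f$, let $K$, $J$, $G$
and $\phi$ be its filled Julia set, Julia set, Green function and B\"ottcher
coordinate. The \emph{external ray} of angle $\xi$ is the gradient line of $G$
along which $\arg\phi=2\pi\xi$ near infinity. It is \emph{unbroken} if it does
not run into an escaping precritical point. Periodic points count as
preperiodic.

\begin{theorem}[Kiwi \cite{kiw04}]\label{t:kiwi}
Let $f$ have degree $d$, connected Julia set, and no irrationally indifferent
cycles. Define the \emph{fiber} of $z\in J$ as the set of $z'\in J$ such that
$z,z'$ lie in one component of $J\sm Z$ for every finite set
$Z\not\ni z,z'$ of preperiodic points. The fiber of $z$ is a continuum, and is
the union of the impressions of a finite set $A_f(z)$ of angles. These sets
are the classes of a $\si_d$-invariant laminational equivalence relation
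$\sim_f$, and collapsing the fibers gives a continuous map
$J\to\uc/\!\sim_f$. The fiber of a preperiodic point is a singleton.
\end{theorem}

If $z$ is not preperiodic, then all angles in $A_f(z)$ are irrational, because
rational rays land at preperiodic points. In this case the class $A_f(z)$
wanders, and its images eventually have at most $d$ points \cite{kiw02}. The
product of the degrees of all critical classes is at most $2^{d-1}$. Hence
\begin{equation}\label{e:bound}
\#A_f(z)\le d\,2^{d-1}.
\end{equation}

In the next two theorems, $F$ is monic of degree $D$ and has connected Julia
set. Its $D-1$ fixed rays and their landing points cut the plane into
\emph{basic regions}. A fixed point is \emph{interior} if no fixed ray lands
at it.

\begin{theorem}[Goldberg--Milnor \cite{gm93}]\label{t:gm}
Each basic region contains exactly one of the following objects: an interior
fixed point, or an invariant parabolic Fatou component.
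\end{theorem}

For a rational number $r$ with denominator $q$, let $\mathsf D_r$ be the
closed disk of radius $(\log D)/q$ tangent to the imaginary axis at $2\pi ir$
from the right.

\begin{theorem}[Douady; Pommerenke--Levin--Yoccoz, see \cite{hub93}]\label{t:yoc}
Finitely many rays land at a repelling fixed point of $F$, there is at least
one, and they are permuted with a rational rotation number. If $\mu$ is the
multiplier, then each value of $\log\mu$ lies in $\mathsf D_r$ for some $r$
congruent to this rotation number modulo $1$.
\end{theorem}

\section{Special curves}

\subsection{Critical orbits}

Monic centered polynomials of degree $d\ge2$ with marked critical points
$c_1,\dots,c_{d-1}$ form a space isomorphic to $\C^{d-1}$. Until Section
\ref{s:cremer}, let $\Cu$ be the normalization of a closed irreducible
algebraic curve in this space containing infinitely many PCF maps. Write
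$f_\la$, $G_\la$, $\phi_\la$ for the objects associated with $\la\in\Cu$.

The function $g(\la)=\max_iG_\la(c_i)$ is continuous and proper \cite{bh88}.
Set $\M=\{g=0\}$ and $\Omega=\Cu\sm\M$. A critical point is \emph{passive} if
it satisfies a relation $f^m(c_i)=f^n(c_i)$, $m\ne n$, on all of $\Cu$, and
\emph{active} otherwise. Since $g$ is proper, some critical point is active;
let it be $c_1$.

\begin{theorem}[Favre--Gauthier]\label{t:fg}
For every active $c_i$ there is $\kappa_i>0$ such that
$G_\la(c_i)=\kappa_ig(\la)$ on $\Cu$. If one active critical point of $f_\la$
is preperiodic, then all of them are. If one of them lies in the Julia set,
then all of them do.
\end{theorem}

Indeed, PCF maps have algebraic coefficients, so $\Cu$ is defined over a
number field. By \cite[Theorem B]{fg22}, for active $c_i,c_j$ there are
families of non-constant polynomials $R,\tau,\tau'$ such that $\tau$ and
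$\tau'$ semiconjugate iterates of $f$ to $R$, and $\tau(c_i)=\tau'(c_j)$. Such
a semiconjugacy multiplies the Green function by its degree, and respects
Julia sets and preperiodicity in both directions.

\begin{lemma}\label{l:center}
Let $\la\in\ol\Omega$. Every component of the basin of a bounded attracting
cycle contains exactly one preperiodic point, its \emph{center}. In Riemann
coordinates vanishing at the centers, $f_\la$ is a power map up to rotation.
The number of attracting cycles, their periods, and the local degrees along
them do not depend on $\la\in\ol\Omega$.
\end{lemma}

\begin{proof}
The basin contains no active critical point, since otherwise $g=0$ near $\la$.
So all its critical points are preperiodic. Hence the cycle is
superattracting, and its B\"ottcher coordinates extend over the periodic
components. Pulling back proves the first two claims.

Suppose that $c_i$ is periodic at $\la$. At nearby points of $\Omega$, it is
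preperiodic and lies in the component of the perturbed attracting point, so it
equals this point. By the identity theorem, all relations among periodic
critical points that hold at $\la$ hold on $\Cu$. As $\la\in\ol\Omega$ is
arbitrary, the last claim follows.
\end{proof}

The radii of these components are called \emph{internal rays}. A ray, external
or internal, is \emph{rational} if it is preperiodic.

\subsection{Escape regions}

Components of $\Omega$ are called \emph{escape regions}. Fix $N$ with
$d^N\kappa_i>1$ for all active $c_i$. Put $a_i=f^N(c_i)$ and
$\Phi_i=\phi_\la(a_i)$. The functions $\Phi_i$ are holomorphic on $\Omega$.

\begin{lemma}\label{l:escape}
There are finitely many escape regions. Each of them has a conformal
coordinate $w$ with range $\{|w|>1\}$ in which $g$ is a multiple of $\log|w|$.
Along any path in $\Omega$ the polynomials are conjugate by an isotopy of $\C$
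that is conformal on the interior of $K$. Along the lines
$\arg w=\mathrm{const}$, this conjugacy preserves external rays and their
angles.
\end{lemma}

\begin{proof}
By the maximum principle for $g$, each escape region $E$ contains a
neighborhood of a puncture of $\Cu$. So there are finitely many of them. The
map $\Phi_1:E\to\{|w|>1\}$ is proper.

We use the wringing deformation of Branner and Hubbard \cite{bh88}. Given $f$
and $\operatorname{Re}u>0$, it yields a polynomial $f^u$ and a conjugacy $h_u$
from $f$ to $f^u$. Both depend holomorphically on $u$, and $h_1=\mathrm{id}$.
The map $h_u$ is conformal on the interior of $K$, and equals
$\zeta\mapsto\zeta|\zeta|^{u-1}$ in the B\"ottcher coordinates at infinity.

On a small disk in $E$, the functions
$\kappa_i^{-1}\log\Phi_i-\kappa_1^{-1}\log\Phi_1$ have zero real part, hence
are constant. These equations and the relations of the passive critical points
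define a local analytic set $Y$ in $\C^{d-1}$. Wringing with $u$ near $1$
preserves all the equations.

We claim that $Y$ is one-dimensional. The polynomials that satisfy the passive
relations and have given values of all $\Phi_i$ have a given maximal escape
rate. They thus form a compact analytic subset of $\C^{d-1}$, which is finite.
So $\Phi_1|_Y$ has finite fibers, proving the claim. Therefore, for a generic
$f$ in our disk, $f^u$ lies on our curve for $u$ near $1$, and hence for all
$u$. We obtain a holomorphic map $\psi:\{\operatorname{Re}u>0\}\to E$ such that
$\Phi_1\circ\psi$ is a universal covering.

Let $\la\in E$ be in the closure of the image of $\psi$. Take a disk $B$ around
$\Phi_1(\la)$ so small that the component $U\ni\la$ of $\Phi_1^{-1}(B)$
contains no other preimage of $\Phi_1(\la)$. Then $\psi$ provides a
holomorphic section $B\to U$ of $\Phi_1$. Hence $\la$ is in the image of
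$\psi$, and $\Phi_1$ is unramified at $\la$. It follows that $\psi$ is onto,
and that $\Phi_1=w^k$ for a coordinate $w$ on $E$. The maps
$h_{u'}\circ h_u^{-1}$ are the required conjugacies. They preserve angles if
$u'-u$ is real, which corresponds to moving along a line
$\arg w=\mathrm{const}$.
\end{proof}

For $\la\in\Omega$, all critical points escape or are preperiodic. So $f_\la$
is subhyperbolic: it expands an orbifold metric near $J$ \cite[\S19]{mil06}.
In particular, it has no indifferent cycles, and its bounded Fatou components
are Jordan domains whose diameters tend to $0$.

\begin{lemma}\label{l:cont}
For $\la\in\Omega$ all unbroken rays land. Let $\la_k\to\la$ in $\Omega$ and
$\xi_k\to\xi$. If the rays $\xi_k$ of $f_{\la_k}$ and the ray $\xi$ of $f_\la$
are unbroken, then the landing points of the former converge to that of the
latter.
\end{lemma}

\begin{proof}
Move the ray $\xi_k$ to the plane of $f_\la$ by the above conjugacy, which is
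close to the identity. Fix a small $t>0$, and cut the resulting curve at the
levels $G=t/d^j$. The piece between the levels $t$ and $t/d$ is a lift, under a
fixed iterate, of an arc of a logarithmic spiral of bounded slope. So its
length is bounded independently of $k$. The deeper pieces are iterated lifts
of arcs of the same kind, and by expansion their lengths decay geometrically.
Thus the tails of our rays are uniformly small. The remaining compact parts
converge, since the ray $\xi$ is unbroken.
\end{proof}

Let $\Sigma$ be the disjoint union of the circles $|w|=1$, one for each escape
region. Each $\theta\in\Sigma$ defines a radial \emph{parameter ray}. These
rays identify $\Sigma$ with the boundary of the compact surface
$\mathcal N=\{g\le1\}$. The \emph{impression} $I(\theta)$ is the set of limits
of sequences in $\Omega$ whose $w$-coordinates tend to $\theta$. Impressions
are continua, their union is $\partial\M$, and the set
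$\{(\theta,\la):\la\in I(\theta)\}$ is compact.

\begin{definition}[Parameter relation]
Write $\theta\sim\theta'$ if there are
$\theta=\theta_0,\dots,\theta_k=\theta'$ in $\Sigma$ with
$I(\theta_{j-1})\cap I(\theta_j)\ne\varnothing$ for all $j$. The \emph{fiber}
of a $\sim$-class is the union of the impressions of its elements.
\end{definition}

\begin{definition}[Markers]
A \emph{marker} is a holomorphic function $a:\Cu\to\C$ such that
$f^m(a)=f^n(c_i)$ identically for some $m,n$ and some active $c_i$, and such
that, for all $\la\in\Omega$, an external ray passes through $a(\la)$ before
meeting any precritical point.
\end{definition}

For example, each $a_i$ is a marker. For any marker $a$, the function
$\phi_\la(a(\la))$ is holomorphic on each escape region and its modulus is a
power of $|w|$, so it is a monomial. Hence the external angle of $a(\la)$ is
constant on parameter rays. This defines a finite covering
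$\pi_a:\Sigma\to\uc$.

\subsection{Stable rays}

Let $\la_0\in\M$. We consider internal rays only when $\la_0\in\partial\M$. A
rational ray of $f_{\la_0}$ is \emph{stable} if the orbit of its landing point
contains no parabolic point and no active critical point.

\begin{lemma}\label{l:stable}
The closure of a finite union of stable rays moves holomorphically over a
neighborhood of $\la_0$. The motion preserves external angles, internal angles
and the dynamics.
\end{lemma}

\begin{proof}
By Lemma \ref{l:center}, the B\"ottcher coordinates at the attracting cycles
depend holomorphically on $\la$. For a periodic ray, the usual argument
\cite{dh85} applies: the part up to a linearizing disk of the landing point
persists, and the rest is obtained by iterating the local inverse branch.

Now suppose that the closure of $f(R)$ moves, and lift this motion to $R$. The
only possible obstruction is a critical point near $\ol R$ whose value is on
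the moved open ray. Passive critical values are preperiodic, so they are not
on open rays. Active critical points are not in $\ol R$ at $\la_0$, so they
stay away from it. Thus, by induction, the open rays move holomorphically and
remain disjoint. The $\la$-lemma extends the motion to their closures.
\end{proof}

A \emph{cut} is a closed subset of $\C$ of one of two kinds. It is either a
\emph{ray pair}, formed by two rational external rays with a common landing
point, or it is formed by two rational internal rays of one Fatou component
and two external rays landing at their ends. A cut is \emph{stable} if its
rays are stable.

\begin{corollary}\label{c:transfer}
Let $\la_0\in I(\theta)$, let $a$ be a marker, and let $\Gamma\not\ni a(\la_0)$
be the closure of a finite union of stable rays. Then $\pi_a(\theta)$ is in the
closure of the set of angles of the external rays lying in the same component
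of $\C\sm\Gamma$ as $a(\la_0)$.
\end{corollary}

\begin{proof}
For $\la\in\Omega$ near $\la_0$, the point $a(\la)$ stays in the corresponding
complementary component of the moved graph. The segment of external ray from
infinity to $a(\la)$ misses this graph. Pass to the limit along a sequence
tending to $\la_0$ whose $w$-coordinates tend to $\theta$.
\end{proof}

\section{Cuts and their properties}

\subsection{Plain parameters}

Call $\la\in\partial\M$ \emph{plain} if $f_\la$ is not PCF and has no
indifferent cycles. By Theorem \ref{t:fg} and the proof of Lemma
\ref{l:center}, all active critical points and all markers are then
non-preperiodic points of $J$. Hence all rational rays are stable.

Let $\Gamma_n(\la)$ be the closure of the union of all external and internal
rays $R$ with $f_\la^{n+n!}(R)=f_\la^n(R)$. Every cut lies in $\Gamma_n(\la)$
for large $n$. For a non-preperiodic point $z\in J$, let $O_n(\la,z)$ be the
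set of angles of the external rays lying in the same component of
$\C\sm\Gamma_n(\la)$ as $z$. The next lemma is a reformulation of Kiwi's
theorem.

\begin{lemma}\label{l:puzzle}
If $\la$ is plain, then $\bigcap_n\ol{O_n(\la,z)}=A_{f_\la}(z)$.
\end{lemma}

\begin{proof}
The fiber of $z$ and the rays with angles in $A_{f_\la}(z)$ form a connected
set disjoint from $\Gamma_n(\la)$. This gives one inclusion. For the other,
given $t\notin A_{f_\la}(z)$, we find a cut separating $z$ from the ray $t$.

Bounded Fatou components are Jordan domains \cite{ry22}, so the ends of
rational internal rays are dense in their boundaries. Hence no fiber contains
such a boundary, and no fiber separates the plane. Collapse all fibers. By
Moore's theorem the result is a plane, in which $K$ becomes a full locally
connected continuum $K^*$. Join the image of $z$ to the landing point of the
image of the ray $t$ by a regulated arc $\gamma\subset K^*$ (see \cite{dh85},
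or the next subsection).

If $\gamma$ crosses a Fatou component, take rational internal rays of this
component landing on the two sides of $\gamma$, and complete them to a cut.
Otherwise $\gamma\subset\partial K^*$, and its preimage in $J$ is a continuum
joining two different fibers. By the definition of fibers, some interior point
of $\gamma$ is the image of a preperiodic point. It separates the ends of
$\gamma$ in $K^*$, so two of the rays landing there form the desired cut.
\end{proof}

\subsection{PCF and parabolic parameters}\label{ss:gf}

Let $\la_0\in\partial\M$ be PCF or have a parabolic cycle. In the latter case
the parabolic basin contains an active critical point, so all active critical
points are in the Fatou set by Theorem \ref{t:fg}. In both cases all critical
points in $J$ are preperiodic. Hence there are no irrationally indifferent
cycles, and $J$ is locally connected \cite{dh85}. Some cuts may now be
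unstable, and we have to find enough stable ones.

Choose an iterate $F=f_{\la_0}^n$ that fixes all periodic Fatou components, all
rays landing at parabolic points, and all rays landing at periodic points of
critical orbits. Identify the closure of each bounded Fatou component with the
closed disk by a Riemann map, centered as in Lemma \ref{l:center} in the
attracting case. Any $u,v\in K$ are joined by a unique \emph{regulated arc}
$[u,v]\subset K$, which meets the closure of each component within at most two
radii. Two points lie in the same \emph{branch at $u$} if the regulated arcs
from $u$ to them share an initial segment.

Define a continuous map $\tF:K\to K$ as follows. It equals $F$ on $J$, and it
maps radii to radii by $r\mapsto r^2$. It is piecewise injective on regulated
arcs, and maps the pieces to regulated arcs. Its fixed points are the fixed
points of $F$ in $J$ and the centers of invariant components.

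Let $p$ be the landing point of a fixed ray. We note the following property.

\smallskip
\noindent(R) \emph{On any regulated arc issuing from $p$, the map $\tF$ moves
the points near $p$ along this arc and away from $p$.}
\smallskip

Indeed, all rays at $p$ are fixed, and each sector between them contains just
one branch at $p$. So the germ of the arc is invariant. If it is a radius, the
claim holds by the definition of $\tF$. Otherwise it contains points of $J$
close to $p$. They cannot move towards $p$, as their orbits would then converge
to $p$ without reaching it, which is impossible in $J$.

\begin{lemma}\label{l:arrow}
Let $S$ be a basic region of $F$ containing an interior fixed point $z_0$. Put
$Z=\{z_0\}$ if $z_0$ is repelling, and let $Z$ be the Fatou component of $z_0$
otherwise. Let $p\in\partial S$ be the landing point of a fixed ray. Then every
regulated arc that leaves $p$ into $S$ meets an iterated preimage of $Z$.
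\end{lemma}

\begin{proof}
Write $u<v$ if $u\in[p,v]$ and $u\ne v$. Call $u$ \emph{advancing} if
$u<\tF(u)$. Let $Y$ be the set of $v\ne p$ such that $[p,v]$ leaves $p$ into
$S$ and all points of $(p,v)$ are advancing. By (R), the set $Y$ is non-empty.

If $\tF(u)\ne u$, then $\tF$ maps any short regulated arc issuing from $u$ into
the branch at $u$ that contains $\tF(u)$. Consequently,
\begin{equation}\label{e:branch}
p<u<v\in Y\ \Longrightarrow\
\tF(u)\text{ and }v\text{ lie in the same branch at }u.
\end{equation}
So $Y$ is linearly ordered, and its closure is an arc $[p,e]$.

Suppose that $\tF(e)\ne e$. If $\tF(e)$ is in the branch at $e$ containing $p$,
then the points just before $e$ are not advancing. If it is in another branch,
then $Y$ extends beyond $e$ into this branch. Both are impossible, so
$\tF(e)=e$. By (R) applied at $e$, no fixed ray lands at $e$. Since $(p,e)$
contains no fixed points, we get $e\in S$. Theorem \ref{t:gm} now gives
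$e=z_0$.

Define a continuous self-map $h$ of $[p,z_0]$ by
\[
[p,\tF(u)]\cap[p,z_0]=[p,h(u)].
\]
By \eqref{e:branch}, we have $u<h(u)$ on $(p,z_0)$. Thus $h^k(u)\to z_0$ for
every $u\ne p$, while $\tF^k([p,u])\supset[p,h^k(u)]$. If $z_0$ is attracting,
it follows that $\tF^k([p,u])$ meets $Z$ for large $k$. If $z_0$ is repelling,
then no branch at $z_0$ is locally invariant, since no ray at $z_0$ is fixed.
So $h=z_0$ near $z_0$, and $\tF^k([p,u])$ contains $z_0$ for large $k$. It
remains to note that the given arc contains some $[p,u]$ with $u\ne p$.
\end{proof}

\begin{corollary}\label{c:cuts}
Let $x\ne y$ be points of $J$. Suppose that an iterate of $\tF$ maps an initial
segment of $[x,y]$ to an arc as in Lemma \ref{l:arrow}, sending $x$ to $p$.
Then $x$ is separated from $y$ by stable cuts $C_j$ whose landing points tend
to $x$, and one of the following holds:
\begin{enumerate}
\item each $C_j$ is a ray pair;
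\item $C_j$ passes through a center whose preperiod tends to infinity;
\item all $C_j$ pass through the same center, and the angle between the two
internal rays of $C_j$ tends to $0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every initial segment of $[x,y]$ meets an iterated preimage of $Z$. If
$Z=\{z_0\}$, take separating ray pairs at these preimages. They are stable
because, by the choice of $F$, the point $z_0$ is not in a critical orbit.

Otherwise $[x,y]$ either starts with a radius of a preimage of $Z$, or crosses
infinitely many such preimages converging to $x$. Take rational internal rays
on both sides of the entering radius and close to it. Periodic internal rays
of $Z$ land at infinitely many cycles, and the preimages of each of these rays
are dense. So we can keep the landing points out of the grand orbits of the
critical and parabolic points.
\end{proof}

\section{The parameter relation of a special curve is laminational}

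A point of $\partial\M$ is plain, PCF, irrationally indifferent, or parabolic.
We take up these four cases in turn. For a marker $a$, write
$A(\la,a)=A_{f_\la}(a(\la))$.

\begin{lemma}\label{l:plain}
The set $A(\la,a)$ is constant on every connected set of plain parameters. If
$\la\in I(\theta)$ is plain, then $\pi_a(\theta)\in A(\la,a)$; in particular,
$\pi_a(\theta)$ is irrational.
\end{lemma}

\begin{proof}
By Lemma \ref{l:center}, the number of rays in $\Gamma_n(\la)$ is the same for
all plain $\la$. So the motion of Lemma \ref{l:stable} takes $\Gamma_n(\la)$
onto $\Gamma_n(\la')$ for plain $\la'$ near $\la$. Hence $O_n(\la,a(\la))$ is
locally constant on the set of plain parameters, for each $n$. Apply Lemma
\ref{l:puzzle} and Corollary \ref{c:transfer}.
\end{proof}

\begin{lemma}\label{l:pcf}
If $\la_0\in I(\theta)$ is PCF, then $\pi_a(\theta)\in A(\la_0,a)$; in
particular, $\pi_a(\theta)$ is rational. If the orbit of $a(\la_0)$ contains no
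active critical point, then every element of $A(\la_0,a)$ arises in this way.
\end{lemma}

\begin{proof}
Use the notation of Section \ref{ss:gf}, and put $x=a(\la_0)\in J$. Let the ray
$t$ land at a point $y\ne x$. An iterate of $F$ takes $x$ to the landing point
of a fixed ray, and every basic region contains an interior fixed point. By
Corollary \ref{c:cuts}, a stable cut separates $x$ from $y$. By Corollary
\ref{c:transfer}, $\pi_a(\theta)\ne t$.

Under the additional assumption, each ray $\xi$ landing at $x$ is stable. Let
$R_\la(s)$ be its point of potential $s\ge0$. The function $a(\la)-R_\la(0)$
has an isolated zero at $\la_0$. By Hurwitz's theorem, the functions
$a(\la)-R_\la(s)$ have zeros tending to $\la_0$ as $s\to0$. These zeros lie on
the finitely many parameter rays with $\pi_a(\theta)=\xi$, so one of these rays
accumulates at $\la_0$.
\end{proof}

\begin{lemma}\label{l:irr}
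If $\la_0\in\partial\M$ has an irrationally indifferent cycle, then it lies in
only finitely many impressions, and each of them equals $\{\la_0\}$.
\end{lemma}

\begin{proof}
Let the cycle have period $n$ and multiplier $\mu(\la)$, where
$\mu(\la_0)=e^{2\pi i\rho}$. Near $\la_0$ we have $|\mu|>1$ on $\Omega$, so
$\mu$ is non-constant. Take a closed coordinate disk $\Delta$ around $\la_0$ on
which $\log\mu-2\pi i\rho$ is the $m$-th power of the coordinate. Then
$\{|\mu|=1\}$ is a star with $2m$ legs contained in $\M$. The set
$\{|\mu|>1\}$ consists of $m$ sectors, each mapped by $\log\mu$ onto a
half-disk. We apply Theorem \ref{t:yoc} to $f^n_\la$, with $\Delta$ so small
that every $\mathsf D_r$ meeting $\log\mu(\Delta)$ has $|r-\rho|<1/2$.

Divide the part of $\M$ in each sector into \emph{limbs} according to the
rotation number $r$. By Lemma \ref{l:stable}, the limbs are relatively open,
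and hence relatively closed, in this part of $\M$. On the limb of $r$ we have
$\log\mu\in\mathsf D_r$. So this limb can accumulate on the star only at its
\emph{root}, where $\log\mu=2\pi ir$, and it is close to the root if $r$ has a
large denominator.

Take a small rational $\varepsilon>0$. Let $X_1$ consist of the part of the
star where $|\log\mu-2\pi i\rho|\le2\pi\varepsilon$ and of the limbs rooted
there. Let $X_2$ consist of the closure of the rest of the star, the other
limbs, and $\partial\Delta$. By the above, these sets are compact, cover
$\partial\M\cap\Delta$, and have only $2m$ common points. Moreover, $X_1$
shrinks to $\la_0$ as $\varepsilon\to0$. By the plane separation theorem
\cite[VI.3.1]{why42}, there is a Jordan curve arbitrarily close to $X_1$ that
separates $\la_0$ from $\partial\Delta$ and meets $X_1\cup X_2$ only in
$X_1\cap X_2$. Let $B\ni\la_0$ be the small disk that it bounds.

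The set $\partial B\cap\Omega$ consists of at most $2m$ crosscuts, so
$B\cap\Omega$ has at most $2m$ components. Their diameters in the coordinates
$w$ tend to $0$ with the diameter of $B$. This follows from Koebe's lemma on
arcs, applied to a non-constant regular function on $\Cu$. Every $\theta$ with
$\la_0\in I(\theta)$ is in the $w$-closure of one of these components. Hence
there are at most $2m$ such $\theta$.

Fix one of them. By Lindel\"of's theorem, all curves in $\Omega$ that tend to
$\theta$ and land have the same landing point. For all but one value of
$\varepsilon$, this point is not in $X_1\cap X_2$, so none of our crosscuts
ends at $\theta$. Then a small connected neighborhood of $\theta$ in $\Omega$
meets $B$ and misses $\partial B$. Thus $I(\theta)\subset\ol B$, and $B$ can be
taken arbitrarily small.
\end{proof}

\begin{lemma}\label{l:par}
Let $\la_0\in I(\theta)$ have a parabolic cycle, and let $n$ be as in Section
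\ref{ss:gf}. Then $\pi_{a_i}(\theta)$ is fixed by $\si_d^n$ for some active
$c_i$.
\end{lemma}

\begin{proof}
Suppose not. Put $D=d^n$ and $F_\la=f_\la^n$. Take an open arc $T\ni\theta$ on
which no $\pi_{a_i}$ takes a $\si_D$-fixed value, and let $V$ be the union of
the parameter rays with angles in $T$. For $\la\in V$, all fixed rays of
$F_\la$ are unbroken, since otherwise one of them would pass through some
$a_i$. The $D$ fixed points of $F_\la$ are simple, and are holomorphic
functions on $V$. By Lemma \ref{l:cont}, each of these functions is interior
either everywhere on $V$ or nowhere.

Choose $\la_k\to\la_0$ in $V$ with $w$-coordinates tending to $\theta$. Let
$\la_k'$ be the point with $|w|=2$ on the parameter ray of $\la_k$. Then
$\la'_k$ converges to a point $\la_*$ on the ray $\theta$.

\smallskip
\noindent\emph{Step 1. There is an interior fixed point $z(\la)$, $\la\in V$,
such that a subsequence of $z(\la_k)$ tends to a parabolic point.}

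Suppose that $F_{\la_0}$ has $m$ interior fixed points, and let $S$ be the
basic region of one of them. Let distinct fixed rays $\xi,\xi'$ land at
$p\in\partial S$ and bound the sector at $p$ containing $S$; let $(\xi,\xi')$
be the corresponding arc of angles. We claim that these rays also land
together at $\la_*$.

Let $y$ be the landing point of a ray $t\in(\xi,\xi')$. Corollary \ref{c:cuts}
gives stable cuts $C_j$ separating $p$ from $y$. Their external angles satisfy
$\xi<\xi_j<t<\xi'_j<\xi'$. Any limit of these angles is the angle of a ray
landing at $p$, so $\xi_j\to\xi$ and $\xi_j'\to\xi'$. Choose $k(j)\to\infty$ so
that $C_j$ and its forward images persist at $\la_{k(j)}$. By Lemma
\ref{l:escape}, they also exist at $\la'_{k(j)}$.

At $\la'_{k(j)}$, the distance between the landing points of $\xi_j$ and
$\xi'_j$ tends to $0$. In case (1) of Corollary \ref{c:cuts} it equals $0$. In
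the other two cases, pass to $\la_*$ by a conjugacy close to the identity. In
case (2) the two points then lie on the boundary of a Fatou component whose
diameter tends to $0$. In case (3) they lie on the boundary of one of finitely
many Jordan domains, at close internal angles. The claim now follows from
Lemma \ref{l:cont}.

The fixed angles divide $\uc$ into $D-1$ arcs, distributed among the basic
regions of $F_{\la_0}$. By the claim, the arcs of $S$ are still separated from
all other arcs by the fixed rays of $F_{\la_*}$. This holds for each of the $m$
regions $S$. By Theorem \ref{t:gm}, the map $F_{\la_0}$ has at least one more
basic region, containing a parabolic component. Therefore the fixed rays of
$F_{\la_*}$ cut the plane into at least $m+1$ regions.

If these rays have $b$ landing points, then by Euler's formula the number of
regions is $D-b$. This is also the number of interior fixed points. So there
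are at least $m+1$ interior fixed points over $V$. Pass to a subsequence of
$\la_k$ along which they all converge. By Lemma \ref{l:stable}, no limit is a
repelling landing point of a fixed ray. Each of the $m$ interior fixed points
of $F_{\la_0}$ is simple, so it is the limit of at most one of them. Hence some
limit is parabolic.

\smallskip
\noindent\emph{Step 2. After $T$ is shrunk, there is $\delta>0$ such that every
cycle of unbroken rays landing at $z(\la)$, $\la\in V$, has rotation number at
distance at least $\delta$ from $\Z$.}

For small $T$, the angles of the unbroken rays landing at $z(\la)$ stay a
definite distance away from the fixed angles. Otherwise, sliding along
parameter rays to $|w|=2$ and applying Lemma \ref{l:cont}, we would find a
fixed ray landing at $z(\la_*)$. So there is $\delta>0$ such that each of these
angles $\xi$ is at distance at least $\delta$ from $\si_D(\xi)$. For a cycle
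with rotation number $s/q\in(0,1)$, the $q$ arcs $(\xi,\si_D(\xi))$ have total
length $s$. Hence $\delta\le s/q\le1-\delta$.

\smallskip
\noindent\emph{Step 3. The contradiction.}

By the theorems of Fatou and of F.~and M.~Riesz, we may choose the ends of $T$
so that their rays do not accumulate at $\la_0$. Then $\partial V\subset\M$
near $\la_0$. Let $\widetilde\Cu$ be the normalization of the curve
$\{(\la,z):F_\la(z)=z\}$, and let $\mu$ be the multiplier function on it. The
graph of $z(\la)$ is an open set $\widetilde V\subset\widetilde\Cu$. By Step 1,
we may assume that the lifts of $\la_k$ to $\widetilde V$ converge to a point
$\tilde\la_0$ with $\mu(\tilde\la_0)=1$. At these lifts $|\mu|>1$. So
infinitely many of them lie in one sector $H$ at $\tilde\la_0$ that is mapped
by $\log\mu$ onto a small right half-disk centered at $0$.

Suppose that $H$ contains a boundary point of $\widetilde V$. This point is a
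repelling fixed point of a map with connected Julia set. The rays landing at
it persist at nearby points of $\widetilde V$. By Step 2 and Theorem
\ref{t:yoc}, we get $\log\mu\in\mathsf D_r$ with $|r|\ge\delta$. These disks
have radii at most $\log D$, so they stay a definite distance away from $0$.
This is impossible if $H$ is small. Hence $H\subset\widetilde V$.

Approach $\tilde\la_0$ within $H$ along the curve where $\mu$ is real. Consider
the sum $\sum_j1/(1-\mu_j)$ over the multipliers of all fixed points that tend
to the same parabolic point as $z$. It converges to the holomorphic index of
this parabolic point. But the parameters are in $\Omega$ and all $\mu_j$ are
close to $1$, so all these fixed points are repelling. Thus every term has
real part less than $1/2$, while the term $1/(1-\mu)$ tends to $-\infty$. This
is a contradiction.
\end{proof}

\begin{theorem}[Main Theorem]\label{t:main}
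Let $\Cu$ be a special curve of polynomials of any degree $d\ge2$.
\begin{enumerate}
\item The parameter relation $\sim$ on $\Sigma=\partial\mathcal N$ is
laminational. In particular, if $\Cu\cong\C$, then the edges of the convex
hulls of its classes form a q-lamination.
\item Sending $I(\theta)$ to the class of $\theta$ defines a continuous
monotone surjection $\partial\M\to\Sigma/\!\sim$. Every fiber containing a PCF
map or a map with an indifferent cycle is a point. If $\M$ is locally
connected, then this surjection is a homeomorphism.
\item Let $a$ be a marker, let $X$ be a $\sim$-class, and let $\la$ be a
parameter without indifferent cycles in the fiber of $X$. Then $\pi_a(X)$ is
contained in the class $A(\la,a)$ of $\sim_{f_\la}$. Equality holds if $f_\la$
is PCF and the orbit of $a(\la)$ contains no active critical point.
\end{enumerate}
\end{theorem}

\begin{proof}
There are only countably many PCF or parabolic parameters, since they satisfy
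countably many algebraic conditions, each of which fails on $\Omega$.

Suppose that $I(\theta)$ is not a point. By Lemma \ref{l:irr}, it contains no
irrationally indifferent parameter. Being uncountable, it contains a plain
one. By Lemma \ref{l:plain}, all angles $\pi_{a_i}(\theta)$ are irrational. By
Lemmas \ref{l:pcf} and \ref{l:par}, all points of $I(\theta)$ are plain.

Let $X$ be a class. If its fiber contains a parameter $\la$ that is not plain,
then by the previous paragraph the fiber equals $\{\la\}$. In this case $X$ is
finite by Lemmas \ref{l:pcf}, \ref{l:irr} and \ref{l:par}. Otherwise the fiber
is a connected set of plain parameters. By Lemma \ref{l:plain}, we then have
$\pi_a(X)\subset A(\la,a)$ for every $\la$ in the fiber. By \eqref{e:bound},
\[
\#X\le L:=d\,2^{d-1}\deg\pi_{a_1}.
\]
This proves (E3) and, together with Lemma \ref{l:pcf}, claim (3).

In both cases, any two equivalent angles are joined by a chain of at most $L$
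steps. The condition $I(\theta)\cap I(\theta')\ne\varnothing$ is closed, so
(E1) follows by compactness. The fibers are pairwise disjoint continua. Adding
to each of them the parts in $\mathcal N$ of its parameter rays, we obtain the
continua required by (E2). If $\Cu\cong\C$, then $\mathcal N$ is a disk. This
proves (1).

The map in (2) has a closed graph and connected fibers, so it is continuous
and monotone. If $\M$ is locally connected, then all impressions are points by
Carath\'eodory's theorem. So all fibers are points.
\end{proof}

\begin{remark}\label{r:cubic}
For the curve $z^3-3c^2z$, the cocritical point $a=-2c$ is a marker, and
$\pi_a$ is a homeomorphism \cite{bostv3}. The monotone map of \cite{bostv3}
sends the impression of each angle to its $C_sCL$-class. As its fibers are
connected finite unions of impressions, $\sim$ is the equivalence relation of
$C_sCL$. Under this identification, claim (1) for this curve is the main
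theorem of \cite{bostv1}.
\end{remark}

\begin{remark}
Claims (1) and (2) also hold for special curves without marked critical
points. Such a curve is the quotient of a marked one by a finite group. This
group permutes the escape regions, acting by rotations in the coordinates $w$.
So the impressions and classes of the quotient are the images of impressions
and classes.
\end{remark}

\section{A curve that is not special}\label{s:cremer}

The relation $\sim$ makes sense whenever the complement of the connectedness
locus is a finite union of punctured disks. Combining known results, we show
that this is not enough for Theorem \ref{t:main}.

\begin{theorem}\label{t:cremer}
Let $\mu z+z^2$ have a Cremer point at $0$. Then the connectedness locus $\M$
of the family $\mu z+bz^2+z^3$, $b\in\C$, is a full continuum, but its
parameter relation is not laminational.
\end{theorem}

\begin{proof}
Buff and Henriksen \cite{buh01} showed that $\M$ is a full continuum, and that
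$\partial\M$ contains a homeomorphic copy $J'$ of the Julia set of
$\mu z+z^2$. Infinitely many parameter rays, namely those bounding their
dyadic wakes, land on $J'$.

Suppose that $\sim$ is laminational. As in Theorem \ref{t:main}, we get a
monotone map $\partial\M\to\uc/\!\sim$. By \cite{bco13}, this map collapses
every \emph{limit continuum}, that is, every Hausdorff limit of pairwise
disjoint subcontinua of $\partial\M$. Also by \cite{bco13}, the finest closed
equivalence relation on $J'$ that collapses its limit continua has connected
classes and a locally connected quotient. By \cite{bo10}, every locally
connected monotone image of $J'$ is a point. Hence $J'$ lies in one fiber, and
the corresponding class is infinite, a contradiction.
\end{proof}

\end{document}
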